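\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Interacting fermion fields]{Interacting fermion fields: a short proof of self-adjointness and of the existence of a ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez, Faupin and Guillot proved that a class of Hamiltonians coupling finitely many massive or massless spin $1/2$ fields are self-adjoint and have a ground state, whatever the size of the coupling. We give a short proof of both theorems. Self-adjointness follows from the Cauchy--Schwarz and H\"older inequalities for occupation numbers. The ground state is extracted from a single minimizing sequence, by means of a variational bound on the number of particles. The argument needs a weaker infrared hypothesis than the original one. In particular, it applies to the cut-off Fermi theory of weak interactions without infrared regularization.
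\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper is about Hamiltonians $H=H_f+H_I$ for $n$ species of spin $1/2$ fermions with masses $m_i\ge0$. The free part is
\[
H_f=\sum_{i=1}^n\int\omega_i(k)\,b_i^*(\xi)b_i(\xi)\,d\xi,\qquad \omega_i(k)=\sqrt{k^2+m_i^2},
\]
where $\xi=(k,\lambda)$ collects momentum and spin. The interaction $H_I$ is a sum of monomials of degree $n$, each of which creates or annihilates one particle of every species. For $n=4$, such operators describe the Fermi theory of weak interactions with ultraviolet and spatial cut-offs. Alvarez, Faupin and Guillot \cite{AFG} showed that, under mild conditions on the kernels and for any strength of the interaction, $H$ is self-adjoint on the domain of $H_f$ and has a ground state. Our purpose is to prove these two results by a much shorter route.

The first question is self-adjointness. In \cite{AFG}, the relative bound on $H_I$ comes from complex interpolation between two estimates going back to Glimm and Jaffe \cite{GJ}: an $N_\tau$ estimate, and a norm bound for regular kernels. We keep two ideas of \cite{AFG}, namely the Hermite expansion in all variables but one and the use of Hardy's inequality for massless fields. We then estimate $H_I$ directly, by one weighted Cauchy--Schwarz inequality. The fractional power of $H_f$ is supplied by H\"older's inequality and the Pauli principle. For a massive field, this last step is an inequality of Otte \cite[Lemma 3.3]{Ot}.

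The second question is the existence of a ground state, and it is here that most is saved. The proof in \cite{AFG} first locates the essential spectrum of the massive model by the localization method of \cite{DG}. It then removes the masses one at a time, following \cite{GLL}. This requires the pull-through formula, bounds on momentum derivatives of the approximate ground states, the Rellich--Kondrachov theorem, and a distinction between even and odd $n$. We use none of these steps, and we never approximate $H$ by operators already known to have a ground state. Instead, we observe that switching off a set of modes cannot lower the infimum of the energy. This bounds the number of particles in every fixed finite set of modes, asymptotically along a minimizing sequence and uniformly in the set. A limit of the sequence on the algebra of the fields is therefore a density matrix on Fock space, and its eigenvectors with nonzero eigenvalue are ground states.

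The ingredients of this argument have precedents. The factorization of Fock space behind the switching-off inequality is familiar from Hamiltonians with an infrared cut-off \cite{BFS}. The resulting number bound is a variational substitute for the one usually derived from the pull-through formula, as in \cite{AGG}. Limits of states on a field algebra, controlled by number estimates, appear in \cite{GJ3,Fr}, and Lewin \cite{Le} applied the same topology to minimizing sequences of $N$-body problems. That a state with finitely many particles is given by a density matrix is classical \cite{DDR}; we include a proof.

Section \ref{ss:model} describes the model and Section \ref{ss:results} contains the statements. The Fermi theory is discussed in Section \ref{ss:weak}. The proofs occupy Sections \ref{s:sa} and \ref{s:gs}, and they do not use any result of \cite{AFG}.

\subsection{The model}\label{ss:model}

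Let $X=\mathbb{R}^3\times\{-\frac12,\frac12\}$ and $[n]=\{1,\dots,n\}$, and let $\cF(\cdot)$ denote the antisymmetric Fock space, with vacuum $\Omega$. The Hilbert space is
\[
\cH=\bigotimes_{i=1}^n\cF(L^2(X))\simeq\cF(\fh),\qquad \fh=\bigoplus_{i=1}^nL^2(X).
\]
Creation and annihilation operators of different species anticommute, so that the $b_i^\sharp$ are the restrictions to the $n$ summands of the operators $b^\sharp(f)$, $f\in\fh$. Recall that $\|b^\sharp(f)\|=\|f\|$. We write $\dG_i$ for second quantization in the $i$-th factor, and set $H_{f,i}=\dG_i(\omega_i)$ and $\omega=\bigoplus_i\omega_i$. Thus $H_f=\sum_iH_{f,i}=\dG(\omega)$. The space $\cD_0$ of finite-particle vectors in $\cD(H_f)$ is a core for $H_f$.

For $A\subset P\subset[n]$ and $G\in L^2(X^P)$, let
\[
W_{A,P}(G)=\int G\big((\xi_i)_{i\in P}\big)\prod_{i\in A}b_i^*(\xi_i)\prod_{i\in P\setminus A}b_i(\xi_i)\prod_{i\in P}d\xi_i ,
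\]
with the factors of each product in increasing order. By the Cauchy--Schwarz inequality, this form defines an operator on finite-particle vectors, whose norm on vectors with at most $L$ particles is at most $C_L\|G\|_2$. Its formal adjoint is $\pm W_{P\setminus A,P}(\overline G)$. Given a family $\bG=(G_A)_{A\subset[n]}$ of kernels in $L^2(X^n)$, we define on $\cD_0$
\begin{equation}\label{eq:H}
H=H_f+H_I,\qquad H_I=H_I(\bG)=\sum_{A\subset[n]}\big(W_{A,[n]}(G_A)+\mathrm{h.c.}\big).
\end{equation}
This is the model of \cite{AFG}, where $A=\{i_1,\dots,i_p\}$ and $G_A$ is written $G^{(p)}_{i_1,\dots,i_n}$. The Schwartz vectors on which the form $H$ is defined there belong to $\cD_0$.

\subsection{Results}\label{ss:results}

On $L^2(X)$, consider the product of harmonic oscillators
\[
\h=\prod_{j=1}^3\big(-\partial_{k_j}^2+k_j^2\big)\ge1 .
\]
We write $\h_i$ when it acts on the variable $\xi_i$. Fix $i_0\in[n]$ and $\varepsilon>0$. Put $\kappa_i=0$ if $m_i>0$ and $\kappa_i=\frac16$ if $m_i=0$. For $n\ge3$, the exponents of \cite{AFG} are
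\begin{equation}\label{eq:a}
a_i=\frac12-\frac{1-\kappa_i}{n-1}+\varepsilon>0 .
\end{equation}
For $n\le2$ we set $a_i=\kappa_i/2$; see Remark \ref{rk:two}. Finally, let
\[
S(P)=\prod_{i\in P\setminus\{i_0\}}\h_i^{a_i},\qquad S=S([n]),\qquad S_i=S([n]\setminus\{i\}).
\]
For $G\in L^2(X^n)$, the function of $n-1$ variables obtained by setting $\xi_i=\xi$ is denoted by $G^\xi$. The index $i$ will be clear from the context.

\begin{theorem}[Self-adjointness]\label{th:sa}
Suppose that $G_A\in\cD(S)$ for all $A\subset[n]$. Then $H$ extends to a self-adjoint operator with domain $\cD(H_f)$. This operator is bounded below, and every core for $H_f$ is a core for it.
\end{theorem}

\begin{theorem}[Existence of a ground state]\label{th:gs}
Suppose that $G_A\in\cD(S)$ for all $A\subset[n]$ and that, for every $i$ with $m_i=0$,
\begin{equation}\label{eq:IR}
|k_i|^{-1}S_iG_A\in L^2(X^n)\qquad\text{for all }A\subset[n].
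\end{equation}
Then $E=\inf\sigma(H)$ is an eigenvalue of $H$.
\end{theorem}

Theorem \ref{th:sa} is \cite[Theorem 1.1]{AFG}. In place of \eqref{eq:IR}, \cite[Theorem 1.2]{AFG} assumes that
\begin{equation}\label{eq:AFG}
\int_{|k|\le\Lambda}\Big(|k|^{-2r}\big\|(S_iG_A)^\xi\big\|_2^r+|k|^{-r}\big\|(S_i\nabla_{k_i}G_A)^\xi\big\|_2^r\Big)\,d\xi<\infty
\end{equation}
for all $1\le r<2$ and $\Lambda>0$. Part (a) of the next proposition shows that Theorem \ref{th:gs} contains that result.

\begin{proposition}\label{pr:IR}
Suppose that $G_A\in\cD(S)$ for all $A$, and let $m_i=0$. Each of the following conditions implies \eqref{eq:IR}:
\begin{itemize}
\item[(a)] \eqref{eq:AFG} holds for all $A$, with $r=6/5$ and $\Lambda=2$;
\item[(b)] $n\ge4$ and $i\neq i_0$.
\end{itemize}
\end{proposition}

In particular, if $n\ge4$ and $m_{i_0}>0$, the hypothesis of Theorem \ref{th:sa} alone yields a ground state.

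\begin{remark}\label{rk:two}
Formula \eqref{eq:a} is undefined for $n=1$, where $S=1$ anyway. For $n=2$ and small $\varepsilon$ it gives negative exponents. These lie outside the range of the interpolation in \cite[Proposition 2.6]{AFG}, whose endpoint is our choice $a_i=\kappa_i/2$, and with them both statements of \cite{AFG} fail (Remark \ref{rk:counter}). Note that if one of two fields is massive, taking for $i_0$ the other one gives $S=1$, so that Theorem \ref{th:sa} covers all square integrable kernels.
\end{remark}

\subsection{Application to the weak interactions}\label{ss:weak}

In the four-fermion processes of \cite[Section 1.3]{AFG}, such as the decay of the muon, the kernels have the form $f_1(k_1)\cdots f_4(k_4)\,\delta_{\mathrm{reg}}(k_1,\dots,k_4)$. Here $\delta_{\mathrm{reg}}$ is smooth, and the $f_i$ are compactly supported with $|\partial^\alpha f_i(k)|\le C_\alpha|k|^{\nu_i-|\alpha|}$. The physical values are $\nu_i=0$. It is checked there that such kernels belong to $\cD(S)$, while the ground state is obtained under the infrared regularization $\nu_i\ge1/2$ for the neutrinos.

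Each of these processes involves a massive particle, which we may label by $i_0$. Theorem \ref{th:gs} and Proposition \ref{pr:IR}(b) then give a ground state of $H_f+gH_I$ in the physical case, for every $g\in\mathbb{R}$. Such a result was anticipated in \cite{AFG} for small $g$. For a related model of muon decay, the small coupling case is treated in \cite{AGG}.

\section{Self-adjointness}\label{s:sa}

We first bound a monomial by second quantized negative powers of $\h$, and then compare these with $H_f$. We use the L\"owner--Heinz theorem: $0\le Y\le Y'$ implies $Y^\tau\le (Y')^\tau$ for $0<\tau\le1$.

Let $(e_\alpha)$ be the real orthonormal basis of $L^2(X)$ formed by the Hermite functions and the two spin states, with $\h e_\alpha=\mu_\alpha e_\alpha$. Then $\mu_\alpha\ge1$ and
\begin{equation}\label{eq:trace}
\sum_\alpha\mu_\alpha^{-s}=2\Big(\sum_{l\ge0}(2l+1)^{-s}\Big)^3<\infty\qquad\text{for }s>1 .
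\end{equation}
Set $b_{i,\alpha}=b_i(e_\alpha)$, $t_{i,\alpha}=\mu_\alpha^{-2a_i}\in(0,1]$ and
\[
T_i=\dG_i(\h^{-2a_i})=\sum_\alpha t_{i,\alpha}\,b_{i,\alpha}^*b_{i,\alpha}.
\]
The $i$-th Fock space has an orthonormal basis indexed by the finite sets $O$ of occupied modes $\alpha$. In this basis, $T_i$ is diagonal with eigenvalues $\sum_{\alpha\in O}t_{i,\alpha}$.

\subsection{Operator bounds}

\begin{lemma}\label{lm:CS}
Let $A\subset P\subset[n]$, $J=P\setminus\{i_0\}$ and $G\in\cD(S(P))$. For every finite-particle vector $\psi$,
\[
\|W_{A,P}(G)\psi\|\le\|S(P)G\|_2\,\Big\|\prod_{i\in J}(1+T_i)^{1/2}\psi\Big\| .
\]
\end{lemma}

\begin{proof}
Expand $G$ in the basis $(e_\alpha)$ in the variables $\xi_i$, $i\in J$. Denote the coefficients by $g_{\beta\gamma}$, where $\beta=(\beta_i)_{i\in J\cap A}$ and $\gamma=(\gamma_i)_{i\in J\setminus A}$. They are functions of $\xi_{i_0}$ if $i_0\in P$, and numbers otherwise. Put $b_\beta=\prod_ib_{i,\beta_i}$ and $t_\beta=\prod_it_{i,\beta_i}$, and likewise for $\gamma$. Then
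\[
\|S(P)G\|_2^2=\sum_{\beta,\gamma}\frac{\|g_{\beta\gamma}\|^2}{t_\beta t_\gamma},\qquad
W_{A,P}(G)=\pm\sum_{\beta,\gamma}b_\beta^*\,V_{\beta\gamma}\,b_\gamma ,
\]
where $V_{\beta\gamma}$ is $b_{i_0}^*(g_{\beta\gamma})$, $b_{i_0}(\overline{g_{\beta\gamma}})$ or the number $g_{\beta\gamma}$. In each case $\|V_{\beta\gamma}\|=\|g_{\beta\gamma}\|$.

The operator $R=\prod_{i\in J\cap A}(1+T_i)^{1/2}$ commutes with $V_{\beta\gamma}b_\gamma$. Hence, for any finite-particle vector $\varphi$,
\begin{align*}
|\langle\varphi,W_{A,P}(G)\psi\rangle|
&\le\sum_{\beta,\gamma}\|g_{\beta\gamma}\|\,\|R^{-1}b_\beta\varphi\|\,\|b_\gamma R\psi\|\\
&\le\|S(P)G\|_2\Big(\sum_\beta t_\beta\|R^{-1}b_\beta\varphi\|^2\Big)^{1/2}\Big(\sum_\gamma t_\gamma\|b_\gamma R\psi\|^2\Big)^{1/2}.
\end{align*}
The sum over $\gamma$ equals $\|\prod_{i\in J\setminus A}T_i^{1/2}R\psi\|^2$. The sum over $\beta$ is the expectation in $\varphi$ of the product, over $i\in J\cap A$, of the operators $\sum_\alpha t_{i,\alpha}b_{i,\alpha}^*(1+T_i)^{-1}b_{i,\alpha}$. These are diagonal in the occupation basis, with eigenvalues
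\[
\sum_{\alpha\in O}\frac{t_{i,\alpha}}{1-t_{i,\alpha}+\sum_{\alpha'\in O}t_{i,\alpha'}}\le1 ,
\]
because $t_{i,\alpha}\le1$. So the sum over $\beta$ is at most $\|\varphi\|^2$, and the lemma follows.
\end{proof}

For massless fields we need the inequality
\begin{equation}\label{eq:Hardy}
\big\||k|^{-s}u\big\|_2\le C_s\big\|\h^{s/6}u\big\|_2,\qquad 0<s<\tfrac32 ,
\end{equation}
which is derived as in \cite{AFG}. For $0<\gamma<\frac12$, the fractional Hardy inequality on $\mathbb{R}$ \cite{He} and the L\"owner--Heinz theorem give $|k_j|^{-2\gamma}\le C(-\partial_{k_j}^2)^{\gamma}\le C(-\partial_{k_j}^2+k_j^2)^{\gamma}$. Take $\gamma=s/3$, form the tensor product over $j=1,2,3$, and use $|k|^3\ge|k_1k_2k_3|$.

\begin{lemma}\label{lm:Pauli}
There are $C>0$ and $\tau\in(0,1]$, with $(n-1)\tau<2$, such that $T_i\le CH_{f,i}^\tau$ for all $i$.
\end{lemma}

\begin{proof}
We have $\h^{-\kappa_i}\le C\omega_i$. This is clear if $m_i>0$. If $m_i=0$, it follows by inversion from $|k|^{-1}\le C\h^{1/6}$, which is \eqref{eq:Hardy} with $s=\frac12$. Therefore
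\[
Q_i:=\dG_i(\h^{-\kappa_i})\le CH_{f,i}.
\]
If $n\le2$, then $T_i=Q_i$ and we take $\tau=1$. If $n\ge3$, choose $\tau>0$ with $\frac2{n-1}-2\varepsilon<\tau<\frac2{n-1}$. Then $\tau<1$, and \eqref{eq:a} gives $s_i:=(2a_i-\kappa_i\tau)/(1-\tau)>1$. Since no mode is occupied twice, H\"older's inequality yields, for every $O$,
\[
\sum_{\alpha\in O}\mu_\alpha^{-2a_i}\le\Big(\sum_{\alpha\in O}\mu_\alpha^{-\kappa_i}\Big)^{\tau}\Big(\sum_{\alpha}\mu_\alpha^{-s_i}\Big)^{1-\tau}.
\]
By \eqref{eq:trace}, this says that $T_i\le CQ_i^\tau$. The L\"owner--Heinz theorem concludes the proof.
\end{proof}

\begin{proposition}\label{pr:rel}
There are $C>0$ and $\theta<1$ such that, for all $A\subset P\subset[n]$, $G\in\cD(S(P))$ and $\psi\in\cD_0$,
\[
\|W_{A,P}(G)\psi\|+\|W_{A,P}(G)^*\psi\|\le C\|S(P)G\|_2\,\|(1+H_f)^\theta\psi\| .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lm:Pauli}, the operators $(1+T_i)^{1/2}(1+H_{f,i})^{-\tau/2}$ are bounded. They act on different tensor factors, and at most $n-1$ values of $i$ occur in Lemma \ref{lm:CS}. This gives the bound on $W_{A,P}(G)$ with $\theta=(n-1)\tau/2$. The adjoint is a monomial of the same kind, and $\|S(P)\overline G\|_2=\|S(P)G\|_2$.
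\end{proof}

\subsection{Self-adjointness of $H$}

\begin{proof}[Proof of Theorem \ref{th:sa}]
By Proposition \ref{pr:rel}, $H_I$ extends from the core $\cD_0$ to a symmetric operator on $\cD(H_f)$. Its relative bound is zero because $\theta<1$. All the assertions follow from the Kato--Rellich theorem \cite[Theorem X.12]{RS}.
\end{proof}

We record one more consequence of Proposition \ref{pr:rel}. Let $\fA$ be the norm closure of the unital algebra generated by the operators $b^\sharp(f)$, $f\in\fh$.

\begin{lemma}\label{lm:approx}
Under the hypothesis of Theorem \ref{th:sa}, for every $\delta>0$ there is a self-adjoint $V_\delta\in\fA$ such that $\pm(H_I-V_\delta)\le\delta(1+H_f)$.
\end{lemma}

\begin{proof}
Let $V_\delta=H_I(\bG')$, where each $G_A'$ is a finite partial sum of the Hermite expansion of $G_A$ in all variables. Then $V_\delta\in\fA$. We can make $\|S(G_A-G'_A)\|_2$ so small that $\|(H_I-V_\delta)(1+H_f)^{-1}\|\le\delta/2$. By a Neumann series, the self-adjoint operators $\delta(1+H_f)\pm(H_I-V_\delta)$ then have no spectrum in $(-\infty,0]$.
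\end{proof}

\section{Existence of a ground state}\label{s:gs}

In Sections \ref{ss:number}--\ref{ss:proof} we assume the hypotheses of Theorem \ref{th:gs}. Set
\[
F_i(\xi)=\sum_{A\subset[n]}\big\|(S_iG_A)^\xi\big\|_2 .
\]
Then $F_i\in L^2(X)$, since $G_A\in\cD(S)\subset\cD(S_i)$. Moreover $F_i/\omega_i\in L^2(X)$ for every $i$: this is clear for massive fields, and it is \eqref{eq:IR} for massless ones.

\subsection{A bound on the number of particles}\label{ss:number}

The first lemma says that $H$ remains bounded below by $E$ after all the terms involving a given set of modes have been deleted.

\begin{lemma}\label{lm:off}
Let $i\in[n]$ and let $Z\subset X$ be measurable. In the sense of forms on $\cD_0$,
\[
\dG_i(\one_Z\omega_i)+H_I\big(\one_Z(\xi_i)\bG\big)\le H-E .
\]
\end{lemma}

\begin{proof}
Write $\fh=\fh_0\oplus\fh_Z$, where $\fh_Z$ is the subspace $L^2(Z)$ of the $i$-th summand. Identify $\cH$ with $\cF(\fh_0)\otimes\cF(\fh_Z)$ in such a way that $b^\sharp(f)$ becomes $b^\sharp(f)\otimes1$ for $f\in\fh_0$. The operator
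\[
K=H-\dG_i(\one_Z\omega_i)-H_I\big(\one_Z(\xi_i)\bG\big)=\dG(\omega|_{\fh_0})+H_I\big(\one_{X\setminus Z}(\xi_i)\bG\big)
\]
involves only modes in $\fh_0$, so $K=K_0\otimes1$. Each term of $H-K$ contains a factor $b_i^\sharp(\xi)$ with $\xi\in Z$, in normal order, and hence has zero expectation in vectors $u\otimes\Omega\in\cD_0$. For such vectors,
\[
\langle u,K_0u\rangle=\langle u\otimes\Omega,H(u\otimes\Omega)\rangle\ge E\|u\|^2 .
\]
Any $\Phi\in\cD_0$ can be written as $\sum_lu_l\otimes v_l$, with $(v_l)$ an orthonormal basis of $\cF(\fh_Z)$ and $u_l\otimes\Omega\in\cD_0$. Thus $\langle\Phi,K\Phi\rangle=\sum_l\langle u_l,K_0u_l\rangle\ge E\|\Phi\|^2$.
\end{proof}

\begin{proposition}\label{pr:number}
There is $C>0$ such that, for all $i\in[n]$, $\sigma>0$ and $\Phi\in\cD_0$,
\[
\int_{|k|\ge\sigma}\|b_i(\xi)\Phi\|^2d\xi\le C\,\|F_i/\omega_i\|_2^2\,\|(1+H_f)\Phi\|^2+\frac2\sigma\langle\Phi,(H-E)\Phi\rangle .
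\]
\end{proposition}

\begin{proof}
Let $u(\xi)=\|b_i(\xi)\Phi\|$ and $P=[n]\setminus\{i\}$. Move the operator of species $i$ to the far left of a monomial if it is a creation operator, and to the far right otherwise. By Fubini's theorem, $\langle\Phi,W_{A,[n]}(\one_Z(\xi_i)G_A)\Phi\rangle$ is then equal, up to a sign, to
\[
\int_Z\big\langle b_i(\xi)\Phi,W_{A\setminus\{i\},P}(G_A^\xi)\Phi\big\rangle\,d\xi
\qquad\text{or}\qquad
\int_Z\big\langle W_{A,P}(G_A^\xi)^*\Phi,b_i(\xi)\Phi\big\rangle\,d\xi .
\]
Since $S(P)=S_i$, Proposition \ref{pr:rel} gives
\[
\big|\big\langle\Phi,H_I\big(\one_Z(\xi_i)\bG\big)\Phi\big\rangle\big|\le M\int_ZF_i\,u\,d\xi,\qquad M=C\|(1+H_f)\Phi\| .
\]
By Lemma \ref{lm:off}, for every measurable $Z$,
\[
\int_Zu\,(\omega_iu-MF_i)\,d\xi\le\langle\Phi,(H-E)\Phi\rangle .
\]
Choose $Z=\{\xi:\ |k|\ge\sigma,\ \omega_iu>2MF_i\}$. On $Z$ the integrand is at least $\frac\sigma2u^2$, so that $\int_Zu^2\le\frac2\sigma\langle\Phi,(H-E)\Phi\rangle$. On the rest of $\{|k|\ge\sigma\}$ we have $u\le2MF_i/\omega_i$. Adding the two contributions proves the claim.
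\end{proof}

\subsection{Limits of sequences of states}\label{ss:limits}

For each species, choose an orthonormal basis of $L^2(\{2^l\le|k|<2^{l+1}\})$ for every $l\in\mathbb{Z}$. Enumerate all these vectors as an orthonormal basis $(f_\beta)_{\beta\ge1}$ of $\fh$, and let $N_\beta=b^*(f_\beta)b(f_\beta)$. The following lemma is a form of the result of \cite{DDR}.

\begin{lemma}\label{lm:compact}
Let $(\Phi_j)$ be unit vectors in $\cH$ such that
\begin{equation}\label{eq:tight}
\sup_{M\ge1}\ \limsup_{j\to\infty}\ \sum_{\beta\le M}\langle\Phi_j,N_\beta\Phi_j\rangle<\infty .
\end{equation}
Then there is an operator $\rho\ge0$ on $\cH$ with $\tr\rho=1$ such that, along a subsequence, $\langle\Phi_j,B\Phi_j\rangle\to\tr(\rho B)$ for all $B\in\fA$.
\end{lemma}

\begin{proof}
Since $\fA$ is separable, we may pass to a subsequence along which $\phi(B)=\lim_j\langle\Phi_j,B\Phi_j\rangle$ exists for all $B\in\fA$. By \eqref{eq:tight}, $\eta_L=\sum_{\beta>L}\phi(N_\beta)$ tends to $0$ as $L\to\infty$.

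Let $\cF_M\subset\cH$ be the $2^M$-dimensional Fock space over $f_1,\dots,f_M$, and let $\Pi_M$ be the projection onto it. The algebra $\fA_M$ generated by $b^\sharp(f_1),\dots,b^\sharp(f_M)$ restricts isomorphically onto the algebra of all operators on $\cF_M$. So there is a density matrix $\rho_M$, supported in $\cF_M$, with $\tr(\rho_MB)=\phi(B)$ for $B\in\fA_M$. For $L\le M$ we have $1-\Pi_L\le\sum_{L<\beta\le M}N_\beta$ on $\cF_M$, and hence $\tr(\rho_M\Pi_L)\ge1-\eta_L$.

Let $\rho\ge0$ be the weak-$*$ limit, in the trace class, of a subsequence of $(\rho_M)$. Since $\Pi_L$ has finite rank, $1\ge\tr\rho\ge1-\eta_L$ for all $L$, so $\tr\rho=1$. If $0\le B\in\fA_L$, Fatou's lemma for traces gives $\tr(\rho B)\le\phi(B)$. The same inequality for $\|B\|-B$ shows that equality holds. The lemma follows because $\bigcup_L\fA_L$ is dense in $\fA$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gs}}\label{ss:proof}

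Since $E\in\sigma(H)$ and $\cD_0$ is a core for $H$, there are unit vectors $\Phi_j\in\cD_0$ with $\|(H-E)\Phi_j\|\to0$. The graph norms of $H$ and $H_f$ are equivalent, so $c=\sup_j\|(1+H_f)\Phi_j\|$ is finite. Given $M$, the vectors $f_1,\dots,f_M$ are supported in $\{|k|\ge\sigma\}$ for some $\sigma>0$. By Bessel's inequality and Proposition \ref{pr:number},
\[
\limsup_{j\to\infty}\sum_{\beta\le M}\langle\Phi_j,N_\beta\Phi_j\rangle
\le\limsup_{j\to\infty}\sum_{i=1}^n\int_{|k|\ge\sigma}\|b_i(\xi)\Phi_j\|^2d\xi
\le Cc^2\sum_{i=1}^n\|F_i/\omega_i\|_2^2 .
\]
The right side does not depend on $M$. We pass to the subsequence given by Lemma \ref{lm:compact} and write its limit as $\rho=\sum_lp_l|\psi_l\rangle\langle\psi_l|$, with $p_l>0$ and $\|\psi_l\|=1$.

It remains to show that the energy of $\rho$ is $E$. For a semibounded operator $Y$, we understand $\tr(\rho Y)$ as $\sum_lp_l\langle\psi_l,Y\psi_l\rangle$ in the form sense, with the value $+\infty$ outside the form domain. Parseval's identity on each dyadic shell gives
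\[
\langle\psi,H_f\psi\rangle=\sum_\beta\|b(\omega^{1/2}f_\beta)\psi\|^2\in[0,\infty],\qquad\psi\in\cH .
\]
Each partial sum is the expectation of an element of $\fA$. Therefore
\[
\tr(\rho H_f)\le\liminf_j\langle\Phi_j,H_f\Phi_j\rangle\le c .
\]
Now let $\delta>0$. By Lemma \ref{lm:approx},
\[
H\le(1+\delta)H_f+V_\delta+\delta\le H+2\delta(1+H_f)
\]
on $\cD(H_f)$, and hence on the form domain of $H_f$. Since $V_\delta\in\fA$, we obtain
\[
\tr(\rho H)\le\liminf_j\big\langle\Phi_j,\big((1+\delta)H_f+V_\delta+\delta\big)\Phi_j\big\rangle\le E+2\delta c .
\]
Letting $\delta\to0$ gives $\sum_lp_l\|(H-E)^{1/2}\psi_l\|^2=0$. Thus every $\psi_l$ is a ground state of $H$. \qed

\subsection{The hypotheses on the kernels}

\begin{proof}[Proof of Proposition \ref{pr:IR}]
(a) Since $S_iG_A\in L^2$, only the region $|k_i|\le1$ matters. Fix $A$ and the spin $\lambda$, and put $w(k)=|k|^{-1}\|(S_iG_A)^{(k,\lambda)}\|_2$. The norm is $1$-Lipschitz, so that, in the weak sense on $\{0<|k|<2\}$,
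\[
|\nabla w|\le|k|^{-2}\big\|(S_iG_A)^\xi\big\|_2+|k|^{-1}\big\|(S_i\nabla_{k_i}G_A)^\xi\big\|_2 .
\]
By assumption, $w/|k|$ and $\nabla w$ therefore belong to $L^{6/5}$ on this set. For $0<\sigma<1$, choose $\chi_\sigma\in C_0^\infty(\{0<|k|<2\};[0,1])$ equal to $1$ for $\sigma\le|k|\le1$, with $|\nabla\chi_\sigma|\le C/|k|$ uniformly in $\sigma$. Sobolev's inequality in $\mathbb{R}^3$ gives $\|\chi_\sigma w\|_2\le C\|\nabla(\chi_\sigma w)\|_{6/5}$, and the right side is bounded as $\sigma\to0$. Hence $w$ is square integrable on the unit ball.

(b) Here $a_i>\frac12-\frac5{18}>\frac16$. By \eqref{eq:Hardy} with $s=1$,
\[
\big\||k_i|^{-1}S_iG_A\big\|_2\le C\big\|\h_i^{1/6}S_iG_A\big\|_2\le C\|SG_A\|_2 . \qedhere
\]
\end{proof}

\begin{remark}\label{rk:counter}
We justify the claim made in Remark \ref{rk:two}. Let $n=2$ and use \eqref{eq:a} with $\varepsilon<\frac13$, so that $\cD(S)=L^2(X^2)$. Let $u_l$, $l\ge1$, be real, smooth and normalized, with support in $\{8^{-l-1}<|k|<8^{-l}\}$. In each example only one kernel is nonzero.

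First take $m_1=m_2=0$ and $G_{\{1,2\}}=\sum_ll^{-1}u_l\otimes u_l$. The unit vector $\prod_{l\le L}2^{-1/2}\big(1-b_1^*(u_l)b_2^*(u_l)\big)\Omega$ has energy at most $1-\sum_{l\le L}l^{-1}$. So $H$ is not bounded below.

Next take $m_1=0<m_2$, $i_0=1$ and $G_{\{1\}}=\sum_l2^{-l}u_l\otimes v_l$, where the $v_l$ are real, orthonormal and supported in $\{|k|\le1\}$. As $S_1=\h_2^{\varepsilon-1/2}$ is compact, the $v_l$ can be chosen so that $\|S_1v_l\|$ decays fast enough for \eqref{eq:AFG} to hold. Now $H=\dG(D)$, where $D$ is a compact perturbation of $\omega$. With $\mu=(1+m_2^2)^{1/2}$, the form of $D$ is negative on the span of the vectors $u_l\oplus(-\mu^{-1}2^{-l}v_l)$ with $2^l>\mu$. So $D$ has infinitely many negative eigenvalues, and the lowest energy in the $L$-particle sector decreases strictly with $L$. Since $H$ preserves the number of particles, it has no ground state.
\end{remark}

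\begin{thebibliography}{99}

\bibitem{AFG} B.~Alvarez, J.~Faupin and J.-C.~Guillot, \emph{Hamiltonian models of interacting fermion fields in quantum field theory}, Lett. Math. Phys. \textbf{109} (2019), 2403--2437. The numbering used here is that of arXiv:1810.10924.

\bibitem{AGG} L.~Amour, B.~Gr\'ebert and J.-C.~Guillot, \emph{A mathematical model for the Fermi weak interactions}, Cubo \textbf{9} (2007), 37--57; arXiv:math-ph/0611054.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich and I.~M.~Sigal, \emph{Quantum electrodynamics of confined nonrelativistic particles}, Adv. Math. \textbf{137} (1998), 299--395.

\bibitem{DDR} G.-F.~Dell'Antonio, S.~Doplicher and D.~Ruelle, \emph{A theorem on canonical commutation and anticommutation relations}, Comm. Math. Phys. \textbf{2} (1966), 223--230.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians}, Rev. Math. Phys. \textbf{11} (1999), 383--450.

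\bibitem{Fr} J.~Fr\"ohlich, \emph{On the infrared problem in a model of scalar electrons and massless, scalar bosons}, Ann. Inst. H. Poincar\'e Sect. A \textbf{19} (1973), 1--103.

\bibitem{GJ3} J.~Glimm and A.~Jaffe, \emph{The $\lambda(\varphi^4)_2$ quantum field theory without cutoffs. III. The physical vacuum}, Acta Math. \textbf{125} (1970), 203--267.

\bibitem{GJ} J.~Glimm and A.~Jaffe, \emph{Quantum Field Theory and Statistical Mechanics: Expositions}, Birkh\"auser, Boston, 1985.

\bibitem{GLL} M.~Griesemer, E.~H.~Lieb and M.~Loss, \emph{Ground states in non-relativistic quantum electrodynamics}, Invent. Math. \textbf{145} (2001), 557--595.

\bibitem{He} I.~W.~Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{Le} M.~Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. \textbf{260} (2011), 3535--3595; arXiv:1009.2836.

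\bibitem{Ot} P.~Otte, \emph{Boundedness properties of fermionic operators}, J. Math. Phys. \textbf{51} (2010), 083503; arXiv:0911.4438.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, New York, 1975.

\end{thebibliography}

\end{document}
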